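# A short proof of Yaddaden's stabilizer theorem, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yaddaden proved that, for every finite abelian group $G$, the stabilizer of the module harmonic coproduct is contained in the stabilizer of the algebra harmonic coproduct. We deduce this in a few lines from one identity on words, with no crossed product or module theory. By comparing one coefficient, we then show that the two stabilizers are equal.

## 1. Introduction

**Previous results.** Racinet [R] introduced the double shuffle group $\mathsf{DMR}_0^G$. Enriquez and Furusho [EF1] identified it, up to a central factor, with the stabilizer of the module harmonic coproduct. For $G=\{1\}$ they proved that this stabilizer is contained in that of the algebra harmonic coproduct [EF2, Theorem 3.1]. Yaddaden's main theorem [Y, Theorem 2.4.1 and Corollary 3.2.5] extends this inclusion to every finite abelian group $G$ and every commutative $\mathbb Q$-algebra $\mathbf k$:
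$$\mathsf{Stab}(\hat\Delta^{\mathcal M}_G)(\mathbf k)\subset \mathsf{Stab}(\hat\Delta^{\mathcal W}_G)(\mathbf k),
\qquad
\mathsf{Stab}(\hat\Delta^{\rm mod}_\star)(\mathbf k)\subset \mathsf{Stab}(\hat\Delta^{\rm alg}_\star)(\mathbf k).$$
The first form is in crossed product notation and the second is in Racinet's.

His proof is the only one I know for general $G$. It constructs a crossed product, a free subalgebra of it, and a quotient module that is free over this subalgebra. It then builds eight families of automorphisms of these objects, proves their compatibilities, and transports the result to Racinet's setting.

For $G=\{1\}$ the reverse inclusion is the main result of [EF3]. That proof passes to Lie algebras, studies a kernel by factoring a linear map into three maps, and then applies the main theorem of [EF1].

**What is new.**

1. We prove the inclusion directly in Racinet's algebra (§3). The proof uses one identity on words, one substitution and one cancellation. It needs no group law, no shuffle relations and no property of the regularizing factor. It therefore applies to every series with constant term $1$, over any commutative ring.
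2. We prove the reverse inclusion in the same generality (§5). To my knowledge this is new for $G\ne\{1\}$. For $G=\{1\}$ it gives the equality of stabilizers without Lie algebras and without [EF1].

Section 4 checks that our maps are the ones in [Y], and §6 derives the statements on group schemes and Lie algebras. No result of [Y] is used.

**Credit.** The idea of evaluating at $1$ and cancelling comes from [EF2] and [Y]. Formula (3) below, which we take as a definition, is obtained in [Y, Proposition 3.2.3] at the end of the crossed product construction. Our Lemma is the counterpart of [Y, Lemma 2.3.5]. The simplification is that the Lemma follows at once from (3), so the construction can be skipped. The Proposition in §5 is a group analogue of the primitivity statement in [EF3].

## 2. Definitions and statements

Let $\mathbf k$ be a commutative ring and $G$ a finite abelian group with unit $1$. Put
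$$R=\mathbf k\langle\langle x_0,\ x_g\ (g\in G)\rangle\rangle,\qquad
W=\mathbf k\langle\langle y_{n,g}\ (n\ge1,\ g\in G)\rangle\rangle .$$
Each $x$ has weight $1$, and $y_{n,g}$ has weight $n$. Algebras and tensor products are completed for the weight, and maps between them are $\mathbf k$-linear and continuous. We write $(f|w)$ for the coefficient of a word $w$ in $f$. Let $t_g$ be the algebra automorphism of $R$ with $t_g(x_0)=x_0$ and $t_g(x_h)=x_{gh}$.

The *harmonic coproduct* is the algebra morphism $\Delta:W\to W\otimes W$ given by
$$\Delta(y_{n,g})=y_{n,g}\otimes1+1\otimes y_{n,g}+\sum_{0<j<n}\ \sum_{hh'=g}y_{j,h}\otimes y_{n-j,h'} .$$
A map $F:W\to W$ *preserves* $\Delta$ if $\Delta F=(F\otimes F)\Delta$.

Racinet's projection $p=\mathbf q\circ\pi_Y:R\to W$ kills the words ending in $x_0$, sends $1$ to $1$, and satisfies
$$p\big(x_0^{n_1-1}x_{g_1}\cdots x_0^{n_r-1}x_{g_r}\big)=y_{n_1,g_1}\,y_{n_2,g_1^{-1}g_2}\cdots y_{n_r,g_{r-1}^{-1}g_r}. \tag{1}$$
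It is onto, with kernel $Rx_0$.

Let $\Theta\in R$ have constant term $1$. Let $\sigma_\Theta$ be the algebra endomorphism of $R$ with
$$\sigma_\Theta(x_0)=x_0,\qquad \sigma_\Theta(x_g)=t_g(\Theta^{-1}x_1\Theta).$$
It commutes with every $t_h$, as one sees on generators. Define a linear map $S_\Theta:W\to W$ and an algebra morphism $A_\Theta:W\to W$ by
$$S_\Theta(p(f))=p\big(\Theta\,\sigma_\Theta(f)\big), \tag{2}$$
$$A_\Theta(y_{n,g})=p\big(\Theta\,x_0^{n-1}\,t_g(\Theta^{-1})\,x_g\big). \tag{3}$$
The first is well defined because $f\mapsto\Theta\sigma_\Theta(f)$ preserves $Rx_0$. Both maps send each word to itself plus terms of higher weight, so both are bijective.

**Theorem A.** *If $S_\Theta$ preserves $\Delta$, then so does $A_\Theta$.*

**Theorem B.** *If $A_\Theta$ preserves $\Delta$, then so does $S_\Theta$.*

To define the stabilizers, let $\mathbf k$ be a $\mathbb Q$-algebra. Let $\mathcal G(\mathbf k)\subset R$ be the set of group-like series for the coproduct that makes every $x$ primitive. Fix rational numbers $c_n$, and for $\Psi\in\mathcal G(\mathbf k)$ put
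$$\widetilde\Psi=C_\Psi(x_1)\,\Psi,\qquad C_\Psi(x)=\exp\Big(\sum_{n\ge1}c_n\,(\Psi|x_0^{n-1}x_1)\,x^n\Big).$$
Racinet's regularization is $c_n=(-1)^{n-1}/n$. In [Y] the factor $C_\Psi$ is written $\Gamma_\Psi^{-1}$. Set
$$\begin{aligned}
\mathsf{Stab}(\hat\Delta^{\rm mod}_\star)(\mathbf k)&=\{\Psi\in\mathcal G(\mathbf k): S_{\widetilde\Psi}\text{ preserves }\Delta\},\\
\mathsf{Stab}(\hat\Delta^{\rm alg}_\star)(\mathbf k)&=\{\Psi\in\mathcal G(\mathbf k): A_{\widetilde\Psi}\text{ preserves }\Delta\}.
\end{aligned}$$
Yaddaden's theorem is Theorem A for $\Theta=\widetilde\Psi$.

*Conventions.* The arXiv version of [Y] prints $h'=hg^{-1}$ in the coproduct, and its $\Gamma_\Psi^{-1}$ has $c_1=0$ and $c_n=(-1)^n/n$ for $n\ge2$. Our proofs cover these conventions too. The $c_n$ are arbitrary, and we use only that $\Delta$ is a weight-preserving algebra morphism satisfying (7) below, which holds in both conventions.

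## 3. Proof of Theorem A

We drop the index $\Theta$. The map $p$ records only the ratios of consecutive group labels, so
$$p\big(a\,x_g\,t_g(b)\big)=p(a\,x_g)\,p(b)\qquad(a,b\in R,\ g\in G). \tag{4}$$
Indeed, for words $a$ and $b$ this follows from (1), since $g^{-1}(gh)=h$ and $(gh)^{-1}(gh')=h^{-1}h'$. Both sides vanish if $b$ ends in $x_0$.

**Lemma.** *For all $v,w\in W$ we have $S(vw)=A(v)\,S(w)$.*

*Proof.* By linearity, continuity and induction on the length of a word, it suffices to treat $v=y_{n,g}$. Write $w=p(f)$. By (4), $vw=p\big(x_0^{n-1}x_g\,t_g(f)\big)$. Applying (2), and then (4) again, gives
$$S(vw)=p\Big(\Theta\,x_0^{n-1}\,t_g(\Theta^{-1})\,x_g\;t_g\big(\Theta\,\sigma(f)\big)\Big)=A(v)\,S(w).\qquad\square$$

Put $u=S(1)=p(\Theta)$. It has constant term $1$, so it is invertible. The Lemma gives
$$S(w)=A(w)\,u\qquad(w\in W). \tag{5}$$
Hence, whenever $\Delta u=u\otimes u$,
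$$\Delta S(w)-(S\otimes S)\Delta(w)=\big(\Delta A(w)-(A\otimes A)\Delta(w)\big)\,(u\otimes u). \tag{6}$$

Suppose that $S$ preserves $\Delta$. Evaluating at $1$ gives $\Delta u=u\otimes u$. So (6) holds, and its left side is zero. Cancelling $u\otimes u$ shows that $A$ preserves $\Delta$. $\blacksquare$

## 4. Translation into crossed product notation

This section only matches definitions. It is not used in the proofs of Theorems A and B.

Let $\Psi\in\mathcal G(\mathbf k)$ and $\Theta=\widetilde\Psi$. Since $C_\Psi(x_1)$ commutes with $x_1$, we have $\sigma:=\sigma_\Theta=\sigma_\Psi$. By (4), $p(x_1f)=y_{1,1}p(f)$. Hence $S_\Theta(w)=C_\Psi(y_{1,1})S_\Psi(w)$, which is the definition of the map ${}^\Gamma S^Y_\Psi$ of [Y].

**The objects of [Y].** The complete algebra $\mathcal V$ is generated by $e_0,e_1$ of weight $1$ and the group $G$ in weight $0$, with $ge_0=e_0g$. The mutually inverse substitutions $x_0=e_0$, $x_g=-ge_1g^{-1}$ and $e_0=x_0$, $e_1=-x_1$ respect the relations and give
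$$\mathcal V=\bigoplus_{g\in G}R\,g,\qquad g\,f=t_g(f)\,g .$$
One sets
$$\mathcal W=\mathbf k\oplus\mathcal Vx_1,\qquad \mathcal M=\mathcal V\Big/\Big(\mathcal Vx_0+\sum_g\mathcal V(g-1)\Big).$$
Let $\varpi:W\to\mathcal W$ be the algebra morphism sending $y_{n,g}$ to $z_{n,g}=x_0^{n-1}g\,x_1=x_0^{n-1}x_g\,g$. The coproducts $\hat\Delta_G^{\mathcal W}$ and $\hat\Delta_G^{\mathcal M}$ are the transports of $\Delta$ along $\varpi$ and $w\mapsto\varpi(w)1_{\mathcal M}$. We check below that these two maps are bijective.

Extend $\sigma$ to $\mathcal V$ by $\sigma(g)=g$. The twisted actions ${}^\Gamma\mathrm{aut}^{\mathcal W,(1)}_\Psi$ on $\mathcal W$ and ${}^\Gamma\mathrm{aut}^{\mathcal M,(10)}_\Psi$ on $\mathcal M$ are, by definition,
$$\alpha(v)=\Theta\,\sigma(v)\,\Theta^{-1},\qquad \mu(v\,1_{\mathcal M})=\Theta\,\sigma(v)\,1_{\mathcal M}.$$
The series $\Psi$ lies in $\mathsf{Stab}(\hat\Delta_G^{\mathcal W})(\mathbf k)$ when $\alpha$ preserves $\hat\Delta_G^{\mathcal W}$, and in $\mathsf{Stab}(\hat\Delta_G^{\mathcal M})(\mathbf k)$ when $\mu$ preserves $\hat\Delta_G^{\mathcal M}$.

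**The comparison.** Extend $p$ to $\mathcal V$ by $p(fg)=p(f)$. The map $fg\mapsto f$ has kernel $\sum_g\mathcal V(g-1)$ and sends $\mathcal Vx_0$ onto $Rx_0$. So $p$ induces an isomorphism $\mathcal M\to W$. By (2), it carries $\mu$ to $S_\Theta$.

By (4), $p(z_{n,g}v)=y_{n,g}\,p(v)$ for $v\in\mathcal V$, so $p\varpi=\mathrm{id}$. Since $G$ commutes with $x_0$, every monomial in $x_0$, $x_1$ and $G$ that ends in $x_1$ is a product of elements $z_{n,g}$. So $\varpi$ is onto, and $p|_{\mathcal W}=\varpi^{-1}$ is an algebra isomorphism. Thus $p$ carries both coproducts to $\Delta$.

Finally, $\alpha(x_1)=x_1$, so $\alpha$ maps $\mathcal W$ to itself, and
$$\alpha(z_{n,g})=\Theta\,x_0^{n-1}g\,\Theta^{-1}x_1=\Theta\,x_0^{n-1}\,t_g(\Theta^{-1})\,x_g\,g .$$
By (3), $\varpi^{-1}\alpha\varpi=A_\Theta$. The left side is the definition of ${}^\Gamma\mathrm{aut}^Y_\Psi$ in [Y].

So the stabilizers of §2 are those of [Y], and
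$$\mathsf{Stab}(\hat\Delta_G^{\mathcal M})=\mathsf{Stab}(\hat\Delta_\star^{\rm mod}),\qquad
\mathsf{Stab}(\hat\Delta_G^{\mathcal W})=\mathsf{Stab}(\hat\Delta_\star^{\rm alg}).$$
Theorem A therefore gives both forms of Yaddaden's inclusion.

## 5. Proof of Theorem B

Return to an arbitrary ring $\mathbf k$ and an arbitrary $\Theta$ with constant term $1$. By (6), Theorem B follows from the next statement.

**Proposition.** *If $A$ preserves $\Delta$, then $\Delta u=u\otimes u$.*

*Proof.* We read $u$ off from the images under $A$ of letters of large weight.

Multiplying $\Theta$ on the right by an element of $1+x_0\mathbf k[[x_0]]$ changes neither $A$ nor $u=p(\Theta)$. So we may assume that $\Theta$ becomes $1$ when all $x_g$ with $g\in G$ are set to $0$. Then every word of $\Theta^{-1}-1$ contains a letter $x_h$ with $h\in G$.

Put $Y_0=1$ and $Y_n=\sum_g y_{n,g}$ for $n\ge1$. Then
$$\Delta Y_n=\sum_{j=0}^nY_j\otimes Y_{n-j}. \tag{7}$$
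Write $\Theta=\sum_{i\ge0}f_i\,x_0^i$, where no word of $f_i$ ends in $x_0$. Put $u_i=p(f_i)$, so that $u_0=u$. In (3), split $\Theta^{-1}$ as $1+(\Theta^{-1}-1)$ and sum over $g$. For $n\ge1$ this gives
$$A(Y_n)=\sum_{i\ge0}u_i\,Y_{n+i}+E_n,\qquad
E_n=\sum_g p\big(\Theta\,x_0^{n-1}\,t_g(\Theta^{-1}-1)\,x_g\big). \tag{8}$$
In the expression for $E_n$, the first letter $x_h$ with $h\in G$ after the displayed $x_0^{n-1}$ comes before the final $x_g$. Therefore:

* (i) every word of $E_n$ has a letter of weight at least $n$ in a position other than the last;
* (ii) every word of $A(Y_n)$ has a letter of weight at least $n$.

Fix words $v,w$ of $W$, possibly empty, whose weights add up to $d$. Choose $N>d$ and put $y=y_{N,1}$. By the hypothesis and (7),
$$\Delta A(Y_{2N})=\sum_{j=0}^{2N}A(Y_j)\otimes A(Y_{2N-j}).$$
We compare the coefficients of $vy\otimes wy$.

*Right side.* No letter of $vy$ or $wy$ has weight greater than $N$. By (ii), only $j=N$ contributes. By (i), neither $vy$ nor $wy$ occurs in $E_N$. By (8), the coefficient is $(u|v)(u|w)$.

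*Left side.* Only the words of $A(Y_{2N})$ of weight $2N+d$ matter. If such a word occurs in $E_{2N}$, its last letter has weight at most $d$, by (i). In every term of its coproduct, one of the two tensor factors then ends in a letter of weight at most $d<N$. So $E_{2N}$ contributes nothing. What remains is
$$\sum_{i\ge0}\ \sum_{a+b=2N+i}\Delta(u_i)\,(Y_a\otimes Y_b).$$
Only the part of $u_i$ of weight $d-i<N$ matters, and its coproduct cannot contain the letter $y$. The two final letters $y$ must therefore come from $Y_a$ and $Y_b$. This forces $a=b=N$ and $i=0$, and the coefficient is $(\Delta u\,|\,v\otimes w)$.

Thus $(\Delta u\,|\,v\otimes w)=(u|v)(u|w)$ for all words $v$ and $w$. $\blacksquare$

## 6. Group schemes and Lie algebras

Put $\Theta\circledast\Theta'=\Theta\,\sigma_\Theta(\Theta')$. Recall that $\mathbf k\mapsto(\mathcal G(\mathbf k),\circledast)$ is an affine group scheme over $\mathbb Q$, whose Lie algebra consists of the Lie series in the letters $x$ ([R, §3.1], [EF1, §4.1]).

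**Corollary.** *For every finite abelian group $G$,*
$$\mathsf{Stab}(\hat\Delta_G^{\mathcal M})=\mathsf{Stab}(\hat\Delta_\star^{\rm mod})=\mathsf{Stab}(\hat\Delta_\star^{\rm alg})=\mathsf{Stab}(\hat\Delta_G^{\mathcal W}).$$
*This functor is a closed subgroup scheme of $\mathcal G$. The four corresponding stabilizer Lie algebras all equal its Lie algebra.*

*Proof.* The equalities follow from Theorems A and B and §4.

*Subgroup.* One checks $\sigma_{\Theta\circledast\Theta'}=\sigma_\Theta\sigma_{\Theta'}$ on generators. Hence $S_{\Theta\circledast\Theta'}=S_\Theta S_{\Theta'}$.

Let $\Psi,\Phi\in\mathcal G(\mathbf k)$. By (2) and (5), $p(\Psi\circledast\Phi)=A_\Psi(p(\Phi))\,p(\Psi)$. By (3), $A_\Psi$ sends each letter to itself plus words of at least two letters, because the parts of $\Psi$ and $t_g(\Psi^{-1})$ lying in $\mathbf k[[x_0]]$ cancel. So the coefficient $(\Psi|x_0^{n-1}x_1)=(p(\Psi)|y_{n,1})$ is additive for $\circledast$, and $C_{\Psi\circledast\Phi}=C_\Psi C_\Phi$. It follows that
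$$\widetilde\Psi\circledast\widetilde\Phi=C_\Psi(x_1)\Psi\cdot\Psi^{-1}C_\Phi(x_1)\Psi\cdot\sigma_\Psi(\Phi)=\widetilde{\Psi\circledast\Phi}.$$
Thus $\Psi\mapsto S_{\widetilde\Psi}$ is a group action, and the stabilizer of $\Delta$ is a subgroup.

*Closedness.* For a word $w$, each coefficient of $\Delta S_{\widetilde\Psi}(w)-(S_{\widetilde\Psi}\otimes S_{\widetilde\Psi})\Delta(w)$ is a polynomial over $\mathbb Q$ in finitely many coefficients of $\Psi$. These polynomials define the stabilizer.

*Lie algebras.* Take $\mathbf k=\mathbb Q[\epsilon]/(\epsilon^2)$ and $\Psi=1+\epsilon\psi$, with $\psi$ a Lie series. Each of the four maps attached to $\Psi$ has the form $\mathrm{id}+\epsilon D_\psi$, where $D_\psi$ is the infinitesimal action. It preserves the coproduct exactly when $D_\psi$ is a coderivation. This is the condition that defines the stabilizer Lie algebra. $\blacksquare$

Finally, take $G$ cyclic and use Racinet's conventions. Enriquez and Furusho [EF1, Theorem 1.2] proved that the module stabilizer is
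$$\{e^{bx_1}\,\Phi\,e^{ax_0}: a,b\in\mathbf k,\ \Phi\in\mathsf{DMR}_0^G(\mathbf k)\}.$$
As in [Y], this result and Theorem A give $\mathsf{DMR}_0^G\subset\mathsf{Stab}(\hat\Delta_G^{\mathcal W})$. Elements of $\mathsf{DMR}_0^G(\mathbf k)$ have no $x_0$ or $x_1$ term, so Theorem B sharpens the inclusion to
$$\mathsf{DMR}_0^G(\mathbf k)=\big\{\Psi\in\mathsf{Stab}(\hat\Delta_G^{\mathcal W})(\mathbf k):(\Psi|x_0)=(\Psi|x_1)=0\big\}.$$
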